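\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\wild}{\lozenge}
\def\dd{\mathinner{.\,.}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\tilde{\mathcal{O}}}
\newcommand{\LCE}{\textsf{\textup{LCE}}}
\newcommand{\LCEW}{\textsf{\textup{LCEW}}}
\newcommand{\Sync}{\mathsf{Sync}}
\newcommand{\Test}{\textsc{Test}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}

\title{Longest Common Extensions with Wildcards:\\
A Tight Small-Space Trade-off and Near-Linear-Time Border Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
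\maketitle

\begin{abstract}
A wildcard is a character that matches every letter. In a string of length $n$ whose
wildcards form $G$ contiguous groups, an \LCEW{} query asks how far two given suffixes match.
Bathie, Boneh, Charalampopoulos, Ellert, and Starikovskaya answer such queries in time
$\cO(t)$ using $\cO(nG/t)$ words. They ask for a tight lower bound that is not restricted to
combinatorial data structures.

We determine the trade-off, unconditionally and up to polylogarithmic factors, in a range of
sublinear space. In this range the factor $G$ disappears. For a read-only string, we give a
deterministic data structure with $\tO(n/t+G)$ words and query time $\tO(t+G^2)$. It matches
the $\Omega(n/t)$-bit lower bound for strings without wildcards whenever $G^2\le t\le n/G$.
For strings with $D\le n^{1/4}$ wildcards, a second data structure extends the tight range to
all $t$ between $D$ and $n/D$. The question remains open for $t<G$.

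We also remove the dependence on $G$ from an application of \LCEW{} queries. We compute the
quantum border and period arrays of any string with wildcards in $\cO(n\log^2 n)$ time, and
the deterministic border and period arrays in $\tO(n^{4/3})$ time. The previous bounds for
all four arrays were $\cO(n\sqrt{n\log n})$ [Iliopoulos and Radoszewski, CPM 2016] and
$\cO(n\sqrt G\log n)$ [Bathie et al.].
\end{abstract}

\section{Introduction}

A \emph{longest common extension} (\LCE) query receives two positions of a string $T$ of
length $n$. It returns the number of characters on which the suffixes starting there agree
before they first differ. With linear space, such queries take constant time~\cite{HT84}.
If $T$ is read-only and only the additional memory is counted, then query time $\cO(t)$ is
possible with $\cO(n/t)$ words~\cite{BGKLV15,KS21}. Conversely, it requires $\Omega(n/t)$
bits~\cite{BGSV14,BDR12}; see~\cite{Kos17} for a sharper bound when the space is nearly linear.

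We consider strings that may contain the \emph{wildcard} $\wild$, which matches every
character. The corresponding query, which asks for the longest \emph{matching} prefixes of
two suffixes, is denoted by \LCEW. Matching is not transitive, so the usual tools, such as
suffix sorting and the Knuth--Morris--Pratt recurrence, do not apply directly. Two parameters
measure the difficulty of an instance: the number $D$ of wildcards, and the number $G\le D$
of maximal contiguous groups that they form.

``Kangaroo jumping''~\cite{LV89} answers an \LCEW{} query with $\cO(G)$ ordinary \LCE{}
queries. Crochemore et al.~\cite{CIK15} obtained constant query time with $\cO(nG)$ words,
and Iliopoulos and Radoszewski~\cite{IR16} obtained time $\cO(t)$ with $\cO(n^2/t)$ words.
Bathie, Boneh, Charalampopoulos, Ellert, and Starikovskaya~\cite{BBCES24} subsumed these
space bounds by a single trade-off: query time $\cO(t)$ with $\cO(nG/t)$ words, for
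$1\le t\le Gn^{1-\varepsilon}$. For $t>G$, their data structure uses sublinear space on top
of the read-only string.

They also proved conditional lower bounds. One of them matches their preprocessing time, but
only for combinatorial data structures. The others apply to all data structures, but have the
form $nG/t^4$ and require $t<\sqrt G$. One of the latter relies on the \textsf{3SUM}
conjecture, which has since been refuted~\cite{AV26}. Bathie et al.\ asked whether there is a
tight lower bound without the restriction to combinatorial data structures.

\subsection{Our Results}

We answer this question for a range of query times $t\ge G$ by improving the upper bound
until it meets an unconditional lower bound. With $s$ words of memory, the data structure
of~\cite{BBCES24} pays $n/s$ for each of its $G$ kangaroo jumps. We show that this cost needs
to be paid only once.\footnote{The notation $\tO(\cdot)$ hides factors polylogarithmic in $n$.}

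\begin{theorem}\label{thm:groups}
Let $T$ be a read-only string of length $n$ with at most $G\ge1$ groups of wildcards.
For every $t\in[1\dd n]$, there is a deterministic data structure that:
\begin{itemize}
\item occupies $\cO((n/t+G)\log n)$ words,
\item can be built in $\tO(nG)$ time using $\tO(n)$ working space,
\item answers \LCEW{} queries in $\cO((t+G^2)\log^2 n)$ time.
\end{itemize}
\end{theorem}

For example, let $G=n^{1/4}$ and allow query time $\tO(\sqrt n)$. The space then drops from
about $n^{3/4}$ to $\tO(\sqrt n)$. In terms of the number of wildcards, the quadratic term
can be moved from the time to the space.

\begin{theorem}\label{thm:few}
Let $T$ be a read-only string of length $n$ with at most $D\ge1$ wildcards.
For every $t\in[1\dd n]$, there is a deterministic data structure that occupies
$\cO((n/t+D^2)\log n)$ words, can be built in $\tO(nD)$ time, and answers \LCEW{} queries in
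$\cO(t+D\log^2 n)$ time.
\end{theorem}

The known lower bound for ordinary \LCE{} queries, which we recall in
Section~\ref{sec:lower}, places no restriction on the preprocessing or on the operations used
by a query. It shows that both theorems are optimal in the following settings.

\begin{corollary}\label{cor:tight}
Consider strings with at most $G$ groups of wildcards and $G^2\le t\le n/G$, or strings with
at most $D\le n^{1/4}$ wildcards and $D\le t\le n/D$. In both settings, the optimal space of a
deterministic \LCEW{} data structure with query time $\tO(t)$ is $n/t$, up to
polylogarithmic factors.
\end{corollary}

The proof of Theorem~\ref{thm:groups} is based on an observation about successful queries. A
long match shows that many scattered parts of $T$ are copies of the short fragments lying
between wildcards, and one shift suffices to record all of these copies. We record a match
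only if it explains at least $t$ positions that no earlier record explains, so we make few
records. A later query recovers almost all the characters it needs from the records, and
reads only the remaining ones. This greedy rule is modelled on the list of all-zero
submatrices in the online matrix--vector algorithm of Larsen and Williams~\cite{LW17}.

\paragraph{Applications.}
The border array, also known as the failure function, stores the length of the longest proper
border of every prefix of a string. The period array stores the smallest period of every
prefix. For strings with wildcards, each array has a \emph{quantum} and a
\emph{deterministic} version, defined in Section~\ref{sec:prelim}. The first algorithms for
the border arrays took quadratic time~\cite{HS03,IMM02}. The subquadratic
algorithms~\cite{IR16,BBCES24} derive all four arrays from the \emph{prefix array}, that is,
from the $n$ values $\LCEW(1,j)$. The prefix array encodes the minimum witnesses of a Boolean
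convolution, for which no near-linear algorithm is known. We show that the four arrays can be
computed without it.

\begin{theorem}\label{thm:quantum}
The quantum border array and the quantum period array of a string of length $n$ with wildcards
can be computed deterministically in $\cO(n\log^2 n)$ time and $\cO(n)$ space.
\end{theorem}

\begin{theorem}\label{thm:det}
The deterministic border array and the deterministic period array of a string of length $n$
with wildcards can be computed deterministically in $\tO(n^{4/3})$ time and $\tO(n)$ space.
\end{theorem}

Theorem~\ref{thm:quantum} is optimal up to logarithmic factors. Theorem~\ref{thm:det}
improves polynomially on~\cite{BBCES24} when $G\ge n^{2/3+\Omega(1)}$.
Table~\ref{tab:summary} summarizes the comparison.

\begin{table}[h]
\centering\small
\caption{Previous and new bounds, with polylogarithmic factors omitted.}\label{tab:summary}
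\begin{tabular}{llll}
\toprule
Task & \cite{IR16} & \cite{BBCES24} & This work\\
\midrule
Space for query time $t$, where $G^2\le t\le n/G$ & $n^2/t$ & $nG/t$ & $n/t$ (optimal)\\
Time for the quantum arrays & $n^{3/2}$ & $n\sqrt G$ & $n$ (optimal)\\
Time for the deterministic arrays & $n^{3/2}$ & $n\sqrt G$ & $n^{4/3}$\\
\bottomrule
\end{tabular}
\end{table}

Our answer to the question of Bathie et al.\ is partial. We prove no new bound for $t<G$,
which is the range of their main theorem, and we do not speed up the computation of the prefix
array. Moreover, our data structures take more time and working space to build than their
small-space structure, which is built in linear time.

\section{Preliminaries}\label{sec:prelim}

We write $[a\dd b]$, $[a\dd b)$, and $(a\dd b]$ for intervals of integers, and $I+\delta$ for
the interval $I$ shifted by $\delta$. Strings are indexed from $1$, and $T[I]$ is the fragment
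of $T$ at the positions in $I$. \emph{Letters} are positive integers of size $n^{\cO(1)}$; a
\emph{character} is a letter or $\wild$. A position or a fragment is \emph{solid} if it
contains no wildcard. A \emph{segment} is a maximal interval of solid positions, so a string
with $G$ groups has at most $G+1$ segments.

Two characters \emph{match}, written $a\sim b$, if they are equal or one of them is $\wild$.
Two strings of the same length match if they match at every position. In contrast, when we say
that two strings are \emph{equal}, we treat $\wild$ as an ordinary letter.

\subparagraph*{Longest common extensions.}
For positions $i,j$ of $T$, let $\LCEW(i,j)$ be the largest $\ell\le n-\max(i,j)+1$ with
$T[i\dd i+\ell)\sim T[j\dd j+\ell)$. The value $\LCE(i,j)$ is defined in the same way, with
equality in place of $\sim$.

\subparagraph*{Periodicity arrays.}
Let $X$ be a string of length $m$ and let $p\in[1\dd m]$. We call $p$ a \emph{quantum period}
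of $X$ if $X[1\dd m-p]\sim X(p\dd m]$. We call it a \emph{deterministic period} if $X$ matches
a solid string with period $p$. Equivalently, $X[y]\sim X[y']$ whenever $p$ divides $y-y'$. In
either sense, $X$ has a proper \emph{border} of length $m-p$ exactly when it has period $p$.

For a string $S$ of length $n$, the period arrays $P_Q$ and $P$ store the smallest quantum and
deterministic periods of the prefixes $S[1\dd i]$. The entries of the two border arrays are
$i-P_Q[i]$ and $i-P[i]$, so it suffices to compute the period arrays.

\medskip
We use three known results.

\begin{fact}[Clifford and Clifford~\cite{CC07}]\label{fact:cc}
Given strings $X$ and $Y$ with wildcards, where $|X|\le|Y|=\cO(n)$, one can find all fragments
of $Y$ that match $X$ deterministically in $\cO(|Y|\log n)$ time and $\cO(|Y|)$ space.
\end{fact}

\begin{fact}[Synchronizing sets; Kempa and Kociumaka~\cite{KK19}]\label{fact:sync}
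Given a string $X$ of length $N$ and an integer $\tau\in[1\dd N/2]$, one can compute
deterministically, in $\tO(N)$ time, a set $\Sync\subseteq[1\dd N-2\tau+1]$ of size
$\cO(N/\tau)$ with the following properties.
\begin{enumerate}
\item If $X[x\dd x+2\tau)=X[y\dd y+2\tau)$, then $x\in\Sync$ if and only if $y\in\Sync$.
\item For $x\in[1\dd N-3\tau+2]$, we have $\Sync\cap[x\dd x+\tau)=\emptyset$ if and only if
$X[x\dd x+3\tau-2]$ has a period of at most $\tau/3$.
\end{enumerate}
\end{fact}

\begin{fact}[Remainder trees; {\cite[Chapter 10]{GG13}}, \cite{CK91}]\label{fact:rem}
Over a commutative ring, the remainders of a polynomial of degree at most $N$ modulo given
nonconstant monic polynomials of total degree at most $N$ can all be computed with $\tO(N)$
ring operations.
\end{fact}

\paragraph{Model of computation.}
We use the word RAM with $\Theta(\log n)$-bit words. The space of a data structure does not
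include the read-only string $T$. Logarithms are binary.

\section{Time-Space Trade-off for \LCEW}\label{sec:tradeoff}

In this section, we prove Theorems~\ref{thm:groups} and~\ref{thm:few}. Fix the parameter $t$,
and call a segment \emph{short} if its length is less than $t$. We first reduce a query to
tests involving short segments. We then implement these tests in two ways.

\subsection{Comparing Fragments without Reading Them}

The next lemma is a standard use of synchronizing sets. We include the proof because we need
queries that never access the string.

\begin{lemma}\label{lem:long}
For a string $X$ of length $N=\cO(n)$ and an integer $\lambda\ge1$, one can build in $\tO(N)$
time a data structure of $\cO(1+N/\lambda)$ words with the following property. Given two
fragments of the same length $\ell\ge\lambda$, it decides whether they are equal in
$\cO(\log n)$ time, without accessing $X$. With access to $X$, it answers \LCE{} queries in
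$\cO(\lambda+\log^2 n)$ time.
\end{lemma}

\begin{proof}
We may assume that $\lambda\le N$. If $\lambda<3$, we use a linear-space \LCE{} data
structure. Otherwise, we store the set $\Sync$ of Fact~\ref{fact:sync} for
$\tau=\lfloor\lambda/3\rfloor$. We also store the compact tries of the suffixes $X[s\dd N]$
and of the reversed prefixes $X[1\dd s)$, for $s\in\Sync$, prepared for lowest common ancestor
queries~\cite{HT84}. They give the forward and backward extension of any two positions of
$\Sync$ in constant time.

A \emph{gap} is a maximal interval $[u\dd v]\subseteq[1\dd N-2\tau+1]$ that avoids $\Sync$ and
has length at least $\tau$. There are $\cO(N/\tau)$ gaps. Every fragment of length $3\tau-1$
of $X[u\dd v+2\tau)$ has a period of at most $\tau/3$. By the periodicity lemma~\cite{FW65},
consecutive such fragments have the same smallest period $p$, which is therefore a period of
$X[u\dd v+2\tau)$. The \emph{root} of the gap is the lexicographically least rotation of
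$X[u\dd u+p)$. For each gap, we store $p$, an identifier of the root, and the position in
$[u\dd u+p)$ at which the root occurs.

Consider a query for $X[x\dd x+\ell)$ and $X[y\dd y+\ell)$. If these fragments are equal, then
the sets $\Sync\cap[x\dd x+\ell-2\tau]$ and $\Sync\cap[y\dd y+\ell-2\tau]$ are shifts of each
other by $y-x$. We find their minima by binary search, and reject if exactly one set is empty
or if the minima are at different offsets. If both minima are at offset $o$, we check that
they extend by at least $o$ characters backwards and at least $\ell-o$ characters forwards.
If both sets are empty, then each fragment lies in the periodic fragment of a gap and has the
same smallest period as that fragment. In this case, the two fragments are equal if and only
if the roots are equal and start at the same offset modulo $p$.

To answer an \LCE{} query, we compare the first $\lambda$ characters directly. If they agree,
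we find the answer by binary search.
\end{proof}

Given a set $\Pi$ of positions of $T$, we call a fragment \emph{anchored} if its first or its
last position belongs to $\Pi$. Anchored fragments can be compared whatever their length.

\begin{lemma}\label{lem:anchored}
For a nonempty set $\Pi$, one can build in $\tO(n)$ time a data structure of
$\cO(|\Pi|\log n)$ words that decides in $\cO(\log n)$ time whether two anchored fragments of
$T$ are equal.
\end{lemma}

\begin{proof}
For $r\in[0\dd\lfloor\log n\rfloor]$, let $X_r$ be obtained from $T$ by keeping only the
positions at distance less than $2^{r+1}$ from $\Pi$. These positions form at most $|\Pi|$
intervals, which we store together with their locations in $X_r$. Since
$|X_r|\le 2^{r+2}|\Pi|$, Lemma~\ref{lem:long} applied to $X_r$ with $\lambda=2^r$ uses
$\cO(|\Pi|)$ words. Every anchored fragment with length in $[2^r\dd2^{r+1})$ is kept as a
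fragment of $X_r$, so we compare such fragments there.
\end{proof}

\subsection{Reducing \LCEW{} Queries to Short Segments}\label{sec:reduce}

Let $Z$ be a short segment, and let $\delta$ be a shift such that $Z+\delta$ is a solid
interval of $T$. The operation $\Test(Z,\delta)$ decides whether $T[Z]=T[Z+\delta]$.

Both of our data structures contain the following components, which occupy
$\cO(n/t+G\log n)$ words:
\begin{itemize}
\item the sorted list of segments,
\item the structure of Lemma~\ref{lem:long} for $T$ with $\lambda=t$,
\item the structure of Lemma~\ref{lem:anchored} for a set $\Pi$ of $\cO(G)$ positions that
includes both endpoints of every segment.
\end{itemize}

Consider a query $\LCEW(i,j)$ and let $L=n-\max(i,j)+1$. A \emph{piece} is a maximal interval
$I\subseteq[0\dd L)$ such that both $I+i$ and $I+j$ are solid. There are at most $2G+1$
pieces, and we can list them in $\cO(G+\log n)$ time. Every mismatch lies in a piece.

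We examine the pieces from left to right, and decide for each of them whether
$T[I+i]=T[I+j]$. At the first piece for which this fails, we locate the mismatch with one
\LCE{} query and stop. If no piece fails, we return $L$. A piece is examined according to the
first of the following cases that applies.
\begin{enumerate}
\item[(a)] It is the first or the last piece. We use an \LCE{} query.
\item[(b)] Its length is at least $t$. We use the equality test of Lemma~\ref{lem:long}.
\item[(c)] One of $I+i$ and $I+j$ is a whole segment. We call $\Test(I+i,\,j-i)$ or
$\Test(I+j,\,i-j)$, respectively, and say that the call is on the \emph{side} of $i$ or
of~$j$.
\item[(d)] Otherwise, by the maximality of $I$, one of $I+i$ and $I+j$ begins a segment and
the other ends a segment. Both fragments are anchored, so we use Lemma~\ref{lem:anchored}.
\end{enumerate}

\begin{observation}\label{obs:calls}
Apart from $\cO(G)$ calls to \Test, the query takes $\cO(t+G\log n+\log^2n)$ time. The calls
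on one side concern distinct segments and share the same shift $\delta$. Moreover, for each
side there is an interval $M$ with $T[M]\sim T[M+\delta]$ that contains the segments of all
successful calls on that side. At most one call is unsuccessful.
\end{observation}

Indeed, if $\ell$ is the answer to the query, we can take $M=[i\dd i+\ell)$ on the side of $i$
and $M=[j\dd j+\ell)$ on the side of $j$. The algorithm does not know $M$ in advance; we use
it only in the analysis.

\subsection{Covering the String with Recorded Matches}\label{sec:cover}

Here we prove Theorem~\ref{thm:groups}. A short segment has \emph{class} $r$ if its length is
in $[2^r\dd2^{r+1})$. Its two \emph{blocks} are the intervals formed by its first $2^r$
positions and by its last $2^r$ positions. Their union is the whole segment. We include the
endpoints of all blocks in $\Pi$.

\subparagraph*{The data structure.}
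We treat each class $r$ separately. We arrange its segments, from left to right, as the leaves
of a balanced binary tree, and call the set of leaves below a node a \emph{range}. Each segment
belongs to $\cO(\log n)$ ranges. Any sequence of consecutive segments of the class is a
disjoint union of $\cO(\log n)$ ranges.

For a range $R$ and an integer $\delta$, the pair $(R,\delta)$ is \emph{valid} if
$Z+\delta\subseteq[1\dd n]$ and $T[Z]\sim T[Z+\delta]$ for all $Z\in R$. Its \emph{footprint}
is
\[
F(R,\delta)=\bigcup_{Z\in R}(Z+\delta).
\]
Starting with $C_r=\emptyset$, we consider all valid pairs once, in any order. If
$|F(R,\delta)\setminus C_r|\ge t$, we \emph{record} the pair and add its footprint to $C_r$.
For every range, we store the sorted list of its recorded shifts. The set $C_r$ itself is not
stored.

\begin{lemma}\label{lem:cover}
At most $n/t$ pairs of class $r$ are recorded. At the end of the process, every valid pair
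$(R,\delta)$ of class $r$ satisfies $|F(R,\delta)\setminus C_r|<t$.
\end{lemma}

\begin{proof}
Each record adds at least $t$ positions to $C_r\subseteq[1\dd n]$. The footprint of a recorded
pair is contained in $C_r$. Any other valid pair satisfied the inequality when it was
considered, and $C_r$ only grows.
\end{proof}

As there are $\cO(\log n)$ classes, the total space is $\cO((n/t+G)\log n)$ words.

\subparagraph*{Construction.}
For a range $R$, take the shortest fragment of $T$ that contains its segments, and replace all
positions outside these segments by wildcards. Applying Fact~\ref{fact:cc} to this pattern and
$T$ gives all valid pairs $(R,\delta)$ in $\cO(n\log n)$ time. During the construction, we
keep the complement of $C_r$ in a balanced search tree with subtree sizes. Computing
$|F(R,\delta)\setminus C_r|$ then takes $\cO(|R|\log n)$ time, and each position is deleted
from the tree at most once. Since $\sum_R|R|=\cO(G\log n)$, the construction takes $\tO(nG)$
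time. Processing one range at a time keeps the working space at $\tO(n)$.

\subparagraph*{Implementing \Test.}
A \emph{copy} of class $r$ is an interval $K'+\delta'$, where $(R',\delta')$ is a recorded
pair of class $r$ and $K'$ is a block of a segment in $R'$. We call $K'$ the \emph{source} of
the copy. All copies of class $r$ have length $2^r$, and their union is $C_r$.
Algorithm~\ref{alg:test} uses the copies to avoid reading the positions of $Z+\delta$ that lie
in $C_r$.

\begin{algorithm}[h]
\caption{Deciding whether $T[Z]=T[Z+\delta]$, where $Z$ has class $r$ and $Z+\delta$ is solid}
\label{alg:test}
\begin{algorithmic}[1]
\Function{Test}{$Z,\delta$}
\For{each of the two blocks $K$ of $Z$}
  \State $J\gets K+\delta$
  \State $J^-\gets$ the last copy of class $r$ starting at or before $\min J$ (or $\emptyset$)
         \label{line:pred}
  \State $J^+\gets$ the first copy of class $r$ starting at or after $\min J$ (or $\emptyset$)
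         \label{line:succ}
  \For{each copy $K'+\delta'\in\{J^-,J^+\}$ that intersects $J$}
    \State $H\gets J\cap(K'+\delta')$
    \If{$T[H-\delta]\ne T[H-\delta']$} \Return false \label{line:anch}\EndIf
  \EndFor
  \For{$z\in J\setminus(J^-\cup J^+)$}
    \If{$T[z-\delta]\ne T[z]$} \Return false \label{line:scan}\EndIf
  \EndFor
\EndFor
\State \Return true
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:test}
Algorithm~\ref{alg:test} is correct. Line~\ref{line:scan} is executed only for positions
$z\in(Z+\delta)\setminus C_r$, and at most twice for each of them. The remaining steps take
$\cO(G\log^2n)$ time.
\end{lemma}

\begin{proof}
In Line~\ref{line:anch}, we have $T[H-\delta']\sim T[H]$, because recorded pairs are valid.
Both fragments are solid, since $H-\delta'\subseteq K'$ and $H\subseteq Z+\delta$. They are
therefore equal, and the line tests whether $T[H-\delta]=T[H]$. Together,
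Lines~\ref{line:anch} and~\ref{line:scan} check every position of $J$, which proves
correctness.

All copies have the same length as $J$. Hence, a copy that starts at or before $\min J$
intersects $J$ in a subset of $J\cap J^-$. Similarly, a copy that starts at or after $\min J$
intersects $J$ in a subset of $J\cap J^+$. It follows that
$J\setminus(J^-\cup J^+)=J\setminus C_r$. This set is an interval, so we can enumerate it
directly. The claim about Line~\ref{line:scan} follows, as $Z$ has two blocks.

The equality of lengths also implies that one of $H-\delta$ and $H-\delta'$ is a prefix of a
block and the other is a suffix of a block. Both are anchored, so Line~\ref{line:anch} takes
$\cO(\log n)$ time by Lemma~\ref{lem:anchored}.

To execute Lines~\ref{line:pred} and~\ref{line:succ}, we try each of the $\cO(G)$ possible
sources $K'$ and each of the $\cO(\log n)$ ranges containing its segment. In the list of
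recorded shifts of that range, we find the predecessor and the successor of $\min J-\min K'$
by binary search.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
It remains to bound the query time. By Observation~\ref{obs:calls} and Lemma~\ref{lem:test},
everything other than Line~\ref{line:scan} takes $\cO(t+G^2\log^2 n)$ time. The unsuccessful
call, if there is one, executes this line fewer than $2t$ times.

Now consider the successful calls for one side and one class $r$, and let $M$ and $\delta$ be
as in Observation~\ref{obs:calls}. The segments of class $r$ contained in $M$ are consecutive,
so they form $\cO(\log n)$ ranges. For each such range $R$, the pair $(R,\delta)$ is valid,
because $T[M]\sim T[M+\delta]$. By Lemma~\ref{lem:cover}, its footprint has fewer than $t$
positions outside $C_r$. By Lemma~\ref{lem:test}, these calls thus execute
Line~\ref{line:scan} $\cO(t\log n)$ times in total. Summing over both sides and all classes
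gives $\cO(t\log^2 n)$.
\end{proof}

\subsection{Strings with Few Wildcards}

The term $G^2$ arises because a footprint can be spread over the whole string, which makes its
copies hard to locate. When there are few wildcards, we can record contiguous matches instead.

\begin{proof}[Proof of Theorem~\ref{thm:few}]
We use the components of Section~\ref{sec:reduce} with $G=D$, and store the sorted list of
wildcard positions. We conceptually pad $T$ with letters until $t$ divides its length, and
partition its positions into \emph{windows} of length $t$. Let $d(W)$ be the number of
wildcards in a window $W$. If $d(W)\ge1$, we say that $W$ is \emph{marked} and has
\emph{weight} $\lfloor\log d(W)\rfloor$.

The concatenation of the marked windows has length at most $Dt$, and a table of these windows
gives constant-time access to it. We apply Lemma~\ref{lem:long} to this string with
$\lambda=\lceil t/D\rceil$. With $\cO(D^2)$ words, we can then compare any two fragments of
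marked windows in $\cO(t/D+\log^2n)$ time.

For each weight $c$, consider all intervals $W+\delta$ such that $W$ is a marked window of
weight $c$ and $T[W]\sim T[W+\delta]$. We record an inclusion-minimal subfamily with the same
union, sorted by position, together with the corresponding windows. By minimality, no position
lies in three recorded intervals of weight $c$. So there are $\cO(n/t)$ of them, and any
interval of length $t$ intersects at most four. The total space is as claimed. One application
of Fact~\ref{fact:cc} per marked window gives a construction time of $\tO(nD)$.

Consider a call $\Test(Z,\delta)$. It is not made for the first or the last piece, so $Z$ has a
wildcard on either side. As $Z$ is short, it splits into at most two \emph{parts}, each
contained in a marked window. Let $K$ be a part, contained in a window $W$ of weight $c$.
\begin{itemize}
\item If the recorded intervals of weight $c$ do not cover $K+\delta$, we compare $T[K]$ with
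$T[K+\delta]$ character by character.
\item Otherwise, we split $K+\delta$ into at most four intervals, each contained in a recorded
interval $W'+\delta'$. In each of them, we check directly the positions $z$ with
$T[z-\delta']=\wild$. Every maximal interval $H$ of the remaining positions satisfies
$T[H]=T[H-\delta']$, since these fragments match and are solid. We therefore check $H$ by
comparing $T[H-\delta]$ with $T[H-\delta']$, both of which lie in marked windows.
\end{itemize}

To bound the time, fix a side, with $M$ and $\delta$ as in Observation~\ref{obs:calls}. If
$W\subseteq M$, then $T[W]\sim T[W+\delta]$, so the first case does not occur. In successful
calls, it can thus occur only in the at most two windows that intersect $M$ without being
contained in it. Including the unsuccessful call, the first case costs $\cO(t)$ in total.

For the second case, a window $W$ contains at most $d(W)+1$ parts, and they are disjoint. The
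interval $W+\delta$ intersects at most four recorded intervals of weight $c$. Each of them
comes from a window with fewer than $2d(W)$ wildcards. Hence, the parts in $W$ cause
$\cO(d(W))$ comparisons. Over all windows, there are $\cO(D)$ comparisons, which take
$\cO(t+D\log^2n)$ time.
\end{proof}

\section{Faster Computation of Periodicity Arrays}\label{sec:arrays}

In this section, we prove Theorems~\ref{thm:quantum} and~\ref{thm:det}. Let $S$ be a string of
length $n$, and set $S[y]=\wild$ for $y\le0$.

A period of a prefix remains a period of every shorter prefix whose length is at least that
period. Consequently, the period arrays are nondecreasing. We exploit this with the familiar
divide-and-conquer scheme for monotone optima (see, e.g.,~\cite{AKMSW87}). The point is that a
subproblem needs only one bit per candidate period to summarize all earlier comparisons, so
its cost does not depend on the length of the prefix that precedes it.

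\subsection{Following the Smallest Surviving Candidate}

Let $1\le a\le b\le n$, and suppose that some pairs $(y,p)\in[1\dd n]\times[a\dd b]$ are
designated as \emph{conflicts}. A candidate $p\in[a\dd b+1]$ \emph{survives until} $i$ if
there is no conflict $(y,p)$ with $y\le i$. In particular, the sentinel $b+1$ always survives.
Let $\mu(i)$ be the smallest candidate that survives until $i$. The function $\mu$ is
nondecreasing.

\begin{lemma}\label{lem:stair}
Let $\alpha,\beta\ge1$. Suppose that, given $0\le l<m\le n$ and $a\le p_1\le p_2\le b$, one can
find all $p\in[p_1\dd p_2]$ that have a conflict $(y,p)$ with $y\in(l\dd m]$ in
$\cO(\alpha(m-l)+\beta(p_2-p_1))$ time and $\cO(n)$ space. Then $\mu(1),\ldots,\mu(n)$ can be
computed in $\cO((\alpha n+\beta(b-a+1))\log n)$ time and $\cO(n)$ space.
\end{lemma}

\begin{algorithm}[h]
\caption{Computing $\mu(i)$ for all $i\in(l\dd r]$}\label{alg:stair}
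\begin{algorithmic}[1]
\Function{Solve}{$l,r,p_1,p_2,A$}
\If{$l=r$} \Return \EndIf
\State $m\gets\lceil(l+r)/2\rceil$
\State $A'\gets\{p\in A:\text{there is no conflict $(y,p)$ with $y\in(l\dd m]$}\}$
\State $\mu(m)\gets\min A'$
\State \Call{Solve}{$l,\ m-1,\ p_1,\ \mu(m),\ A\cap[p_1\dd\mu(m)]$}
\State \Call{Solve}{$m,\ r,\ \mu(m),\ p_2,\ A'$}
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{proof}
We run Algorithm~\ref{alg:stair} with the arguments $(0,n,a,b+1,[a\dd b+1])$. Every call
satisfies two invariants:
\begin{enumerate}
\item $\mu(i)\in[p_1\dd p_2]$ for all $i\in(l\dd r]$;
\item $A$ is the set of candidates in $[p_1\dd p_2]$ that survive until $l$.
\end{enumerate}
Both hold initially. By the second invariant, $A'$ consists of the candidates in
$[p_1\dd p_2]$ that survive until $m$. By the first, its minimum is $\mu(m)$. Since $\mu$ is
nondecreasing, the invariants also hold in the two recursive calls.

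We represent $A$ and $A'$ as bit vectors indexed by $[p_1\dd p_2]$. Excluding the recursion, a
call with $l<r$ takes $\cO(\alpha(r-l)+\beta(p_2-p_1))$ time. At each depth of the recursion,
the values $r-l$ sum to at most $n$, and the values $p_2-p_1$ sum to at most $b+1-a$. The depth
is $\cO(\log n)$, which gives the time bound. The recursion stack holds $\cO(n\log n)$ bits,
that is, $\cO(n)$ words.
\end{proof}

\subsection{The Quantum Arrays}

\begin{proof}[Proof of Theorem~\ref{thm:quantum}]
Let $[a\dd b]=[1\dd n]$, and let $(y,p)$ be a conflict if $S[y]\nsim S[y-p]$. A candidate
$p\le i$ survives until $i$ exactly when it is a quantum period of $S[1\dd i]$. The candidate
$p=i$ always does, and hence $\mu(i)=P_Q[i]$.

A candidate $p$ has no conflict with $y\in(l\dd m]$ if and only if
$S(l\dd m]\sim S(l-p\dd m-p]$. We decide this for all $p\in[p_1\dd p_2]$ at once by applying
Fact~\ref{fact:cc} to
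\[
X=S(l\dd m]\qquad\text{and}\qquad Y=S(l-p_2\dd m-p_1].
\]
Since $|Y|=(m-l)+(p_2-p_1)$, Lemma~\ref{lem:stair} applies with
$\alpha=\beta=\Theta(\log n)$.
\end{proof}

\subsection{The Deterministic Arrays}

From now on, $(y,p)$ is a conflict if $S[y]\nsim S[y-kp]$ for some integer $k\ge1$. A candidate
$p\le i$ then survives until $i$ exactly when it is a deterministic period of $S[1\dd i]$. We
handle large and small candidates separately. Large candidates have few multiples.

\begin{lemma}\label{lem:large}
For $a\in[1\dd n]$ and $b=\min(2a-1,n)$, the function $\mu$ for the candidates $[a\dd b]$ can
be computed in $\cO((n^2/a)\log^2n)$ time and $\cO(n)$ space.
\end{lemma}

\begin{proof}
Only multipliers $k\le K:=\lfloor n/a\rfloor$ can cause a conflict. For each of them, we apply
Fact~\ref{fact:cc} to $X=S(l\dd m]$ and $Y=S(l-kp_2\dd m-kp_1]$. Here,
$|Y|=(m-l)+k(p_2-p_1)\le2n$. Summing over $k$, we see that Lemma~\ref{lem:stair} applies with
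$\alpha=\Theta(K\log n)$ and $\beta=\Theta(K^2\log n)$. The total time is
$\cO((Kn+K^2a)\log^2n)=\cO((n^2/a)\log^2n)$.
\end{proof}

Small candidates have few residue classes.

\begin{lemma}\label{lem:small}
Let $Q$ be a set of positive integers whose sum is at most $n$. In $\tO(n)$ time and space, one
can compute, for every $p\in Q$, the largest $i\le n$ such that $p$ survives until $i$.
\end{lemma}

\begin{proof}
For $e\in\{0,1,2\}$, let $w_e(y)=S[y]^e$ if $y$ is solid, and $w_e(y)=0$ otherwise. The
\emph{state} of $p$ at position $i$ consists of the $3p$ numbers
\[
\Phi_e(\rho)=\sum_{\substack{1\le y\le i\\ y\equiv\rho\ (\mathrm{mod}\ p)}}w_e(y),
\qquad e\in\{0,1,2\},\quad\rho\in[0\dd p).
\]
The value $\Phi_0(\rho)\Phi_2(\rho)-\Phi_1(\rho)^2$ equals the sum of $(S[y]-S[y'])^2$ over
all solid positions $y<y'\le i$ in the residue class $\rho$. Thus, $p$ survives until $i$ if
and only if this value is zero for every $\rho$. Given the state, we can check this in
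$\cO(p)$ time.

To advance the states of a set $Q'\subseteq Q$ from position $l$ to position $m$, we reduce
the three polynomials $\sum_{y\in(l\dd m]}w_e(y)x^{y-l-1}$ modulo $x^p-1$, for all $p\in Q'$.
We then add the coefficients of the remainders, cyclically shifted by $l+1$, to the states.
All these numbers are nonnegative and of size $n^{\cO(1)}$, so we obtain them exactly by
computing modulo a sufficiently large power of two with $\cO(\log n)$ bits. By
Fact~\ref{fact:rem}, this takes $\tO(m-l+\sum_{p\in Q'}p)$ time.

We first advance all states from $0$ to $n$, and set aside the candidates that survive until
$n$. For the others, we run a simultaneous binary search. A call for $(l\dd r]$ receives the
candidates that survive until $l$ but not until $r$, together with their states at $l$. If
$r=l+1$, the answer for all of them is $l$. Otherwise, we compute their states at
$m=\lfloor(l+r)/2\rfloor$. The candidates that survive until $m$ go to $(m\dd r]$ with their
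new states. The others go to $(l\dd m]$ with their old states.

At each of the $\cO(\log n)$ depths, the intervals are disjoint and every candidate occurs in
at most one call. Each depth therefore costs $\tO(n+\sum_{p\in Q}p)=\tO(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $a_0=\lceil n^{2/3}\rceil$. We greedily partition $[1\dd a_0)$ into
$\cO(1+a_0^2/n)=\cO(n^{1/3})$ sets with sums at most $n$, and apply Lemma~\ref{lem:small} to
each set in turn. A linear-time scan then gives, for every $i$, the smallest candidate below
$a_0$ that survives until $i$, if there is one.

Next, we apply Lemma~\ref{lem:large} for $a=a_0,2a_0,4a_0,\ldots$ as long as $a\le n$. This
takes $\cO((n^2/a_0)\log^2n)$ time in total. The value $P[i]$ is the smallest candidate
reported for $i$, ignoring the sentinels. Both phases take $\tO(n^{4/3})$ time and $\tO(n)$
space.
\end{proof}

\section{An Unconditional Lower Bound}\label{sec:lower}

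The following bound is due to Bille, G{\o}rtz, Sach, and Vildh{\o}j~\cite{BGSV14}, who derive
it from a bound of Brodal, Davoodi, and Rao~\cite{BDR12} for range minimum queries. We give a
short direct proof for completeness. It charges a query only for the characters of $T$ that it
reads.

\begin{fact}\label{fact:lower}
Suppose that a deterministic data structure of $s$ bits answers \LCE{} queries on read-only
binary strings of length $n$, reading at most $t\ge1$ characters per query. Then
$s\ge\lfloor n/(6t)\rfloor-1$.
\end{fact}

\begin{proof}
Let $k=\lfloor n/(6t)\rfloor-1$, and assume that $k\ge1$. Consider the strings over $\{1,2\}$
that start with $1^{6t}$, continue with $k$ blocks of length $6t$ containing exactly one $2$
each, and are padded with $1$s. There are $(6t)^k$ of them. Such a string is determined by the
answers to the queries $\LCE(1,6th+1)$ for $h\in[1\dd k]$.

Fix the contents of the data structure and run these $k$ queries, skipping repeated reads of
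the same position. We read at most $kt$ characters, at most $k$ of which equal $2$, and the
sequence of characters read determines the answers. Hence, at most
$\sum_{h\le k}\binom{kt}{h}\le(et)^k$ of our strings share the same contents. It follows that
$2^s\ge(6/e)^k\ge2^k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
On strings without wildcards, \LCEW{} and \LCE{} queries coincide, so the lower bound follows
from Fact~\ref{fact:lower}. In the first setting, Theorem~\ref{thm:groups} gives the upper
bound. In the second setting, we use Theorem~\ref{thm:groups} with $G=D$ if $t\ge D^2$. If
$D\le t<D^2$, then $D^2\le n/D^2\le n/t$, and we use Theorem~\ref{thm:few}.
\end{proof}

\end{document}
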